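\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{^{\sf T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\colsp}{\operatorname{colsp}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Counting and Classifying the $q$-Matroids of Rank-Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
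\noindent Gluesing-Luerssen and Jany exhibited a $q$-matroid on $\F_2^4$ that is not represented by any $\F_q$-linear rank-metric code.
We show that almost all $q$-matroids on $\F_q^n$ have this property.
This holds over every finite field and in every rank $2\leq k\leq n-2$, while in the remaining ranks all $q$-matroids are representable.
We then determine all representable $q$-matroids in dimension at most four and show that there $\F_q$-linear and $\F_{q^m}$-linear codes represent the same $q$-matroids.
Finally, we prove that this fails for every $q$ from dimension five on, and that in fact almost all $q$-matroids of $\F_q$-linear codes do not arise from any $\F_{q^m}$-linear code.
\end{abstract}

\textbf{Keywords:} Rank-metric codes, $q$-matroids, representability, asymptotic enumeration.

\section{Introduction}
The examples that motivate the theory of $q$-matroids come from coding theory.
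In~\cite{JuPe18} Jurrius/Pellikaan attach a $q$-matroid to every $\F_{q^m}$-linear rank-metric code in $\F_{q^m}^n$.
An arbitrary $\F_q$-linear code in $\F_q^{n\times m}$ has a rank function with rational values~\cite{GJLR20}, and whenever these values are integers one obtains a $q$-matroid as well.
We call the $q$-matroids of the first kind \emph{vector-representable} and those of the second kind \emph{matrix-representable}.
In both cases~$m$ is arbitrary, and the first class is contained in the second.

Much is known about the limits of vector codes.
Ceria/Jurrius~\cite{CeJu21} found a $q$-matroid of rank~$2$ on $\F_2^4$ that is not vector-representable, and Qiu and co-authors~\cite{QSWZZ26} give examples of rank~$2$ for all~$q$.
Following Nelson's theorem for matroids~\cite{Ne18}, Degen/K\"uhne~\cite{DeKu24} show that almost all $q$-matroids are not vector-representable.
For matrix codes the known obstructions concern particular examples.
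Gluesing-Luerssen/Jany \cite[Thm.~4.9]{GLJ22} prove that the $q$-matroid of Ceria/Jurrius is not even matrix-representable, and Bonini/Dinesen~\cite{BoDi26} exclude the V\'amos $q$-matroid, also for almost affine codes.
The argument in~\cite{DeKu24} counts zero patterns of polynomials in the entries of a generator matrix.
It does not apply to matrix codes, for which the number of entries grows with~$m$.

In this paper we show that the example of~\cite{GLJ22} is typical.
Let $N_q(k,n)$ be the number of $q$-matroids of rank~$k$ on $\F_q^n$, and $R_q(k,n)$ the number of matrix-representable ones.
Our main result, Theorem~\ref{T-Main}, provides absolute constants $C,\varepsilon>0$ such that
\[
   \log R_q(k,n)\leq C\,q^{-\varepsilon n}\log N_q(k,n)\quad\text{for all } q \text{ and all } 2\leq k\leq n-2 .
\]
Hence the proportion of matrix-representable $q$-matroids tends to zero whenever the cardinality~$q^n$ of the ground space tends to infinity.
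The range of~$k$ is best possible.
For fixed~$n$ we show in addition that $R_q(k,n)$ is bounded by a polynomial in~$q$.
The proof rests on a dimension count for polynomial families of codewords, in which the parameter~$m$ cancels.

It is asked in~\cite{GLJ22} whether a $q$-matroid represented by a code in $\F_q^{n\times m}$ must be representable over~$\F_{q^m}$.
Alfarano/Degen~\cite{AlDe26} confirm this for several families, among them the $q$-matroids on~$\F_2^4$ when $m<4$, and report that no counterexample is known.
We determine exactly in which ranks and dimensions the implication holds.
In Section~\ref{S-Four} we prove it for $n\leq4$ and all $q$ and~$m$, by way of a complete classification.
In Section~\ref{S-Five} we show that it fails for every~$q$ as soon as $n\geq5$ and $2\leq k\leq n-2$.
Failure is even the rule: the number of matrix-representable $q$-matroids is doubly exponential in~$n$, whereas only $q^{O(n^4)}$ of them are vector-representable.

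\medskip
\textbf{Notation:}
We write $\F=\F_q$ and $\log=\log_2$.
Vectors in $\F^n$ are columns, and $e_1,\ldots,e_n$ is the standard basis.
Subspaces of dimension~$2$ are called \emph{lines}.
The line with basis $u,v$ has the Pl\"ucker coordinates $p_{ij}=u_iv_j-u_jv_i$.
The number $\gb nk$ of $k$-spaces in $\F^n$ lies between $q^{k(n-k)}$ and $4q^{k(n-k)}$.

\section{Preliminaries on Representability}\label{S-Prelim}
A \emph{$q$-matroid} $\cM=(\F^n,\rho)$ is given by an integer-valued function~$\rho$ on the subspaces of~$\F^n$ that is monotone and submodular and satisfies $0\leq\rho(V)\leq\dim V$.
Let $k=\rho(\F^n)$ be its \emph{rank}.
A $k$-space~$X$ is a \emph{basis} if $\rho(X)=k$ and a \emph{non-basis} otherwise.
A $q$-matroid of given rank is determined by its non-bases.
A nonzero vector~$x$ is a \emph{loop} if $\rho(\spn x)=0$.
Together with~$0$ the loops form a subspace, the \emph{loop space}.
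The \emph{dual}~$\cM^*$ has the rank function $\rho^*(V)=\dim V+\rho(V^\perp)-k$.
Two $q$-matroids are \emph{equivalent} if an invertible linear map takes one to the other.

For a linear code $\cC\leq\F^{n\times m}$ and $V\leq\F^n$ set
\[
  \cC_V=\{M\in\cC\mid v\T M=0\text{ for all }v\in V\}\quad\text{and}\quad\rho_\cC(V)=\frac{\dim\cC-\dim\cC_V}{m}.
\]
The function $\rho_\cC$ has all the above properties except possibly integrality~\cite[Thm.~5.3]{GJLR20}.

\begin{defi}
A $q$-matroid $(\F^n,\rho)$ is \emph{$\F^{n\times m}$-representable} if $\rho=\rho_\cC$ for some $\cC\leq\F^{n\times m}$.
It is \emph{$\F_{q^m}$-representable} if there is a matrix~$G$ over~$\F_{q^m}$ with~$n$ columns such that $\rho(\colsp Y)=\rk(GY)$ for all matrices~$Y$ over~$\F$ with~$n$ rows.
It is \emph{matrix-representable}, respectively \emph{vector-representable}, if this holds for some~$m$.
\end{defi}

For each~$m$ both properties are preserved by equivalence and by duality; see \cite[Thm.~8.1]{GJLR20} and \cite[Thm.~48]{JuPe18}.
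If $\cC_1\leq\F^{n\times m_1}$ and $\cC_2\leq\F^{n\times m_2}$ represent the same $q$-matroid, then so does the code $\{(M_1\mid M_2)\mid M_i\in\cC_i\}\leq\F^{n\times(m_1+m_2)}$.

It is convenient to describe matrix codes by generator matrices as well.
If~$G$ consists of~$n$ block columns of width~$d$, we abbreviate $G(Y\otimes I_d)$ to~$GY$.
Suppose~$G$ has entries in~$\F$ and $d=m$.
Cutting each row of~$G$ into~$n$ pieces and stacking them, we obtain generators of a code $\cC\leq\F^{n\times m}$ with
\begin{equation}\label{e-Gen}
   \rho_\cC(\colsp Y)=\rk(GY)/m ,
\end{equation}
and every code arises in this way.

\begin{lemma}\label{L-Block}
Let~$K$ be a field containing~$\F$, and let~$G$ be a matrix over~$K$ with~$n$ block columns of width~$d$.
Suppose~$d$ divides $\rk(GY)$ for all~$Y$ over~$\F$.
Then $\rho(\colsp Y)=\rk(GY)/d$ defines a matrix-representable $q$-matroid.
If $K=\F_{q^s}$, it is $\F^{n\times ds}$-representable.
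\end{lemma}

\begin{proof}
If $K=\F_{q^s}$, embed~$K$ in $\F^{s\times s}$ by the regular representation.
This multiplies all ranks by~$s$, and~\eqref{e-Gen} applies.
In general choose one basis matrix~$Y$ for each nonzero subspace of~$\F^n$.
Consider the $\F$-algebra generated by the entries of~$G$ and the inverses of the nonzero minors of the finitely many matrices~$GY$.
By the Nullstellensatz its quotient by a maximal ideal is a finite field, and passing to this quotient preserves the rank of every~$GY$.
\end{proof}

\begin{lemma}\label{L-Loop}
Let $\pi:\F^{n+1}\to\F^n$ be linear and surjective, and let $\cM=(\F^n,\rho)$ be a $q$-matroid.
For each~$m$ and in either sense, $(\F^{n+1},\rho\circ\pi)$ is representable if and only if~$\cM$ is.
\end{lemma}

\begin{proof}
Multiply a generator matrix on the right by the matrix of~$\pi$, respectively of a right inverse of~$\pi$.
\end{proof}

We say that $(\F^{n+1},\rho\circ\pi)$ arises from~$\cM$ by \emph{adding a loop}.
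By submodularity every $q$-matroid with a loop arises in this way.
Next we dispose of the extreme ranks; see also~\cite{AlDe26}.

\begin{prop}\label{P-Extreme}
Let~$\cM$ be a $q$-matroid on~$\F^n$ of rank $0,1,n-1$ or~$n$.
Then~$\cM$ is vector-representable, and it is $\F^{n\times m}$-representable if and only if it is $\F_{q^m}$-representable.
\end{prop}

\begin{proof}
By duality we may assume that the rank is at most~$1$, and rank~$0$ is trivial.
In rank~$1$, $\cM$ is determined by its loop space~$\Lambda$, say of codimension~$r$.
If $\cC\leq\F^{n\times m}$ represents~$\cM$, then $\cC_{\spn u}=0$ for $u\notin\Lambda$.
Thus for $0\neq M\in\cC$ the map $u\mapsto u\T M$ has kernel~$\Lambda$, and $r\leq m$.
Conversely, if $r\leq m$, any $\F$-linear map $\F^n\to\F_{q^m}$ with kernel~$\Lambda$ represents~$\cM$.
\end{proof}

Let~$\cS$ be a set of $k$-spaces any two of which meet in dimension at most $k-2$.
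By \cite[Prop.~4.6]{GLJ22} there is a $q$-matroid~$\cM_\cS$ with $\rho(V)=k-1$ for $V\in\cS$ and $\rho(V)=\min\{k,\dim V\}$ otherwise.
For $k=2$ such a set~$\cS$ is called a \emph{partial spread}.
Taking for~$\cS$ the subsets of a lifted MRD code of rank distance~$2$, one obtains the bound of \cite[Sec.~3]{DeKu24},
\begin{equation}\label{e-Lower}
   \log N_q(k,n)\geq q^{(k-1)(n-k)}\quad\text{for }2\leq k\leq n/2 .
\end{equation}

\section{Almost All $q$-Matroids Are Not Representable}\label{S-Count}
In this section we bound the size of a set of $k$-spaces on which matrix codes can produce arbitrary patterns of non-bases.

\begin{defi}
A set~$T$ of $k$-spaces in~$\F^n$ is \emph{shattered} if for every proper subset $T_0\subsetneq T$ there is a matrix-representable $q$-matroid of rank~$k$ on~$\F^n$ whose non-bases in~$T$ are exactly the members of~$T_0$.
\end{defi}

The Sauer--Shelah lemma~\cite{Sa72,Sh72} says that a family of more than $\sum_{i\leq s}\binom Ni$ subsets of an $N$-set induces all subsets of some set of size greater than~$s$.
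Thus, if every shattered set has at most~$s$ elements, then
\begin{equation}\label{e-Sauer}
   R_q(k,n)\leq\sum_{i\leq s}\binom Ni,\quad\text{where }N=\gb nk .
\end{equation}
We need two lemmas. The first one will select the pattern that cannot be realized.

\begin{lemma}\label{L-Two}
Let~$\cF$ be a space of $\F$-valued functions without common zero on a finite nonempty set~$T$, and let $|T|\geq2\dim\cF$.
Then there are disjoint nonempty sets $T_0,T_1\subseteq T$ such that a function in~$\cF$ vanishes on~$T_0$ if and only if it vanishes on~$T_1$.
\end{lemma}

\begin{proof}
Each element of~$T$ defines a nonzero evaluation functional on~$\cF$.
For $U\subseteq T$ let $r(U)$ be the dimension of the span of the corresponding functionals.
Choose a minimal nonempty set~$U$ with $|U|\geq2r(U)$.
Then $|U|\geq2$, and $|U'|<2r(U')$ for all nonempty $U'\subsetneq U$.
Removing one element shows that $|U|=2r(U)$.
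By Horn's theorem~\cite{Ho55}, a finite family of vectors in which every subfamily~$U'$ satisfies $|U'|\leq2r(U')$ can be partitioned into two linearly independent families.
Both parts $T_0,T_1$ of~$U$ must have $r(U)$ elements, so they span the same space of functionals.
\end{proof}

For the second lemma consider the probability distribution on $\{0,\ldots,q-1\}$ that gives~$i$ the weight $(2/3)^i/Z$, where $Z=\sum_{i<q}(2/3)^i$.
Let~$\mu$ be its mean and set $\theta=(3/2)^\mu Z$.
Then $\log\theta$ is the entropy of this non-uniform distribution, and hence $\theta<q$.
Moreover $\mu<2$ and $Z<3$, so that $\theta<27/4$.
Consequently there is an absolute constant $\delta>0$ with
\begin{equation}\label{e-theta}
   \theta\leq q^{1-\delta}\quad\text{for all }q .
\end{equation}
Denote by~$\cP_d$ the space of functions on~$\F^n$ given by polynomials of degree at most~$d$.
The estimate in Part~(a) below is the one used by Ellenberg/Gijswijt~\cite{ElGi17} for cap sets.

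\begin{lemma}\label{L-Growth}
Set $D=\lfloor\mu n\rfloor+13$.
\begin{itemize}
\item[(a)] $\dim\cP_D\leq195\,\theta^n$.
\item[(b)] Let $\emptyset\neq\Omega\subseteq\F^n$, and let~$h_d$ be the dimension of the restriction of~$\cP_d$ to~$\Omega$.
Then $h_{d+1}<2h_d$ for some $0\leq d<D$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=2/3$, and $|\alpha|=\sum_j\alpha_j$ for an exponent vector~$\alpha$.

(a) The number of $\alpha\in\{0,\ldots,q-1\}^n$ with $|\alpha|\leq D$ is at most $x^{-D}Z^n\leq x^{-13}\theta^n\leq195\,\theta^n$.

(b) Let~$\cB$ be the set of exponents of the standard monomials of the vanishing ideal of~$\Omega$ with respect to a graded monomial order.
Then $\cB\subseteq\{0,\ldots,q-1\}^n$ is closed under decreasing coordinates, and $h_d=|\{\alpha\in\cB:|\alpha|\leq d\}|$.
Choose $\alpha\in\cB$ at random with probability proportional to $x^{|\alpha|}$.
Given the other coordinates, $\alpha_j$ follows the above distribution conditioned on an initial segment, and thus has mean at most~$\mu$.
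Hence $\mathbb E|\alpha|\leq\mu n<D-12$.

If~(b) fails, then $h_{D-j}\leq2^{-j}h_D$ for $0\leq j\leq D$.
Since $\sum_{\alpha\in\cB}x^{|\alpha|}\geq x^Dh_D$, we obtain the contradiction
\[
  \mathbb E(D-|\alpha|)\leq\sum_{j=1}^D j\,\frac{x^{D-j}h_{D-j}}{x^Dh_D}\leq\sum_{j\geq1}j\Big(\frac34\Big)^j=12 .\qedhere
\]
\end{proof}

We can now treat rank~$2$.
The dimension count in the proof is modeled on the one showing that domains of subexponential growth satisfy the Ore condition; compare~\cite{Ja69}.

\begin{prop}\label{P-RankTwo}
A shattered set of lines in~$\F^n$ has fewer than $390\,n\theta^n$ elements.
\end{prop}

\begin{proof}
Suppose~$T$ is shattered and $|T|\geq390\,n\theta^n$.
Fix a basis $u_L,v_L$ of each $L\in T$.
Let~$\cF$ be the space of functions on~$T$ spanned by
\[
   L\longmapsto f(u_L)g(v_L),\quad\text{where } f\in\cP_D\text{ and $g$ is a linear form}.
\]
These functions have no common zero, and $\dim\cF\leq195\,n\theta^n$.
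Choose $T_0,T_1$ as in Lemma~\ref{L-Two}.
Since~$T$ is shattered, there is a code $\cC\leq\F^{n\times m}$ of dimension~$2m$ that represents a $q$-matroid in which the members of~$T_0$ are non-bases and those of~$T_1$ are bases.

Let $\Omega=\{u_L\mid L\in T_0\cup T_1\}$, let~$H_d$ be the restriction of~$\cP_d$ to~$\Omega$, and choose $d<D$ as in Lemma~\ref{L-Growth}(b).
We regard the elements of $H_d\otimes\cC$ as maps $\Omega\to\cC$.
The linear map
\[
   H_d\otimes\cC\longrightarrow H_{d+1}\otimes\F^{1\times m},\qquad \eta\longmapsto\big(u\mapsto u\T\eta(u)\big)
\]
is not injective because $2mh_d>mh_{d+1}$.
Hence there is a map $\eta:\F^n\to\cC$ with entries in~$\cP_d$ that does not vanish identically on~$\Omega$ and satisfies $\eta(u)\in\cC_{\spn u}$ for all $u\in\Omega$.

Let~$\lambda$ be any linear form that vanishes on the loop space.
Since $d+1\leq D$, the entries of
\[
   w(L)=\lambda(u_L)\,v_L\T\eta(u_L)
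\]
belong to~$\cF$.
Let $L\in T_0$. If~$u_L$ is a loop, then $\lambda(u_L)=0$.
Otherwise $\rho_\cC(\spn{u_L})=1=\rho_\cC(L)$, so $\cC_{\spn{u_L}}=\cC_L$ and $v_L\T\eta(u_L)=0$.
Thus~$w$ vanishes on~$T_0$, and therefore on~$T_1$.

For $L\in T_1$ the vector~$u_L$ is not a loop, and we may choose~$\lambda$ with $\lambda(u_L)\neq0$.
This gives $\eta(u_L)\in\cC_L=0$.
Hence, for every linear form~$g$, the entries of $L\mapsto g(v_L)\eta(u_L)$ are functions in~$\cF$ that vanish on~$T_1$.
They vanish on~$T_0$ as well.
As $v_L\neq0$, we conclude that~$\eta$ vanishes on all of~$\Omega$, a contradiction.
\end{proof}

We pass to higher rank by averaging over contractions.
A similar reduction, based on entropy, is used in~\cite{JJP26} to bound $N_q(k,n)$.

\begin{cor}\label{C-Shatter}
Let $k\geq2$ and $l=n-k$.
A shattered set~$T$ of $k$-spaces in~$\F^n$ has at most $\beta\gb nk$ elements, where $\beta=390(l+2)\theta^{l+2}q^{-2l}$.
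\end{cor}

\begin{proof}
Fix a $(k-2)$-space~$W$ and let $T_W=\{X\in T\mid W\leq X\}$.
Every proper subset of~$T_W$ is the set of non-bases in~$T_W$ for some code $\cC\leq\F^{n\times m}$ that represents a $q$-matroid of rank~$k$.
Since~$W$ is contained in a basis, $\rho_\cC(W)=k-2$ and $\dim\cC_W=2m$.
We may view~$\cC_W$ as a code on $\F^n/W\cong\F^{l+2}$, and its rank function is $X/W\mapsto\rho_\cC(X)-(k-2)$.
It follows that $\{X/W\mid X\in T_W\}$ is a shattered set of lines.
By Proposition~\ref{P-RankTwo}, at most a proportion~$\beta$ of the $\gb{l+2}2\geq q^{2l}$ spaces of dimension~$k$ that contain~$W$ lie in~$T$.
Now average over~$W$.
\end{proof}

For large~$q$ a variant of the argument gives a better bound.

\begin{prop}\label{P-LargeQ}
For $k\geq2$, the size of a shattered set of $k$-spaces in~$\F^n$ is bounded by a function of~$n$ alone.
\end{prop}

\begin{proof}
Choose~$D'$ such that $(1+1/n)^{D'}>B:=(D'+1)^{n^2}$, and suppose~$T$ is shattered with $|T|\geq2B$.
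For $X\in T$ fix $Y_X\in\F^{n\times k}$ with column space~$X$.
Apply Lemma~\ref{L-Two} to the functions $X\mapsto f(Y_X)$, where~$f$ is a polynomial of degree at most~$D'$.
Let~$H_d$ be the space of those with $\deg f\leq d$, restricted to $T_0\cup T_1$, and let $h_d=\dim H_d$.
Since $h_0=1$ and $h_{D'}\leq B$, there is $d<D'$ with $h_{d+1}<(1+1/n)h_d$.

Let~$\cC$ be a code of dimension~$km$ for which the members of~$T_0$ are non-bases and those of~$T_1$ are bases.
Consider
\[
   \Phi:H_d\otimes\cC\longrightarrow H_{d+1}\otimes\F^{k\times m},\qquad\eta\longmapsto\big(X\mapsto Y_X\T\eta(X)\big).
\]
If $\Phi(\eta)=0$, then~$\eta$ vanishes on~$T_1$ and hence also on~$T_0$. Thus~$\Phi$ is injective.
On the other hand, the functions in $H_{d+1}$ are determined by their values on~$T_0$, and hence by their values at $h_{d+1}$ suitable members~$X$ of~$T_0$.
At each of these, the value of $\Phi(\eta)$ lies in $Y_X\T\cC$, a space of dimension at most $(k-1)m$.
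Therefore $kmh_d\leq(k-1)mh_{d+1}$, which contradicts the choice of~$d$.
\end{proof}

We are now in a position to prove the main result.

\begin{theo}\label{T-Main}
There are absolute constants $C,\varepsilon>0$, and for each~$n$ a constant $c(n)$, such that for all prime powers~$q$ and all $2\leq k\leq n-2$
\begin{itemize}
\item[(a)] $\log R_q(k,n)\leq C\,q^{-\varepsilon n}\log N_q(k,n)$,
\item[(b)] $R_q(k,n)\leq q^{c(n)}$.
\end{itemize}
\end{theo}

\begin{proof}
Part~(b) follows from~\eqref{e-Sauer} and Proposition~\ref{P-LargeQ}.
For~(a) we may assume by duality that $k\leq l=n-k$.
Let $N=\gb nk\leq4q^{kl}$ and let $\beta\geq q^{-2l}$ be as in Corollary~\ref{C-Shatter}.
The sum $\sum_{i\leq\beta N}\binom Ni$ is at most $(e/\beta)^{\beta N}$ if $\beta\leq1$, and it equals~$2^N$ otherwise.
In both cases~\eqref{e-Sauer} yields
\[
   \log R_q(k,n)\leq\beta N\log(eq^{2l})\leq C_1\,l^2\,\theta^l q^{(k-2)l}\log q
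\]
with an absolute constant~$C_1$.
Set $y=q^l\geq q^{n/2}$. With the aid of~\eqref{e-Lower} and~\eqref{e-theta} we arrive at
\[
   \frac{\log R_q(k,n)}{\log N_q(k,n)}\leq C_1\,l^2(\theta/q)^l\log q\leq C_1(\log y)^2y^{-\delta}\leq Cy^{-\delta/2}\leq Cq^{-\delta n/4}.\qedhere
\]
\end{proof}

\begin{cor}
Let $n\geq4$ and $q^n\to\infty$.
Then the proportion of matrix-representable $q$-matroids among the $q$-matroids of rank~$k$ on~$\F_q^n$ tends to zero, uniformly for $2\leq k\leq n-2$.
The same is true if all ranks are counted together, and if equivalence classes are counted.
\end{cor}

\begin{proof}
For large~$q^n$ we have $R_q(k,n)\leq N_q(k,n)^{1/2}$, and $N_q(k,n)\geq2^{q^{n/2}}$ by~\eqref{e-Lower} and duality.
There are at most $2q^{n^2}$ $q$-matroids of the remaining ranks, and an equivalence class has at most~$q^{n^2}$ members.
These numbers, and the number of ranks, are negligible compared with $2^{q^{n/2}/2}$.
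\end{proof}

By Proposition~\ref{P-Extreme} the range of~$k$ cannot be enlarged.

\section{Representability in Dimension Four}\label{S-Four}
We now classify the representable $q$-matroids~$\cM_\cS$ of rank~$2$ on~$\F^4$.
A \emph{regulus} is an image under $\mathrm{GL}_4(\F)$ of the set of the $q+1$ lines $\spn{\lambda e_1+\nu e_3,\,\lambda e_2+\nu e_4}$, where $(\lambda,\nu)\neq(0,0)$.
A \emph{regular spread} consists of the $q^2+1$ preimages of the one-dimensional $\F_{q^2}$-subspaces under an $\F$-isomorphism $\F^4\to\F_{q^2}^2$.
The case $q=2$, $|\cS|=4$ of the next result is \cite[Thm.~4.9]{GLJ22}, and our normal form extends the argument given there.
For subsets of a regular spread, obstructions to vector-representability appear in \cite[Sec.~9]{QSWZZ26}.

\begin{theo}\label{T-Four}
Let~$\cS$ be a partial spread in~$\F^4$ and $m\geq1$. The following are equivalent.
\begin{itemize}
\item[(i)] $\cM_\cS$ is $\F^{4\times m}$-representable.
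\item[(ii)] $\cM_\cS$ is $\F_{q^m}$-representable.
\item[(iii)] $|\cS|\leq2$ and $m\geq4$, or $\cS$ is a regulus and $m\geq3$, or $\cS$ is a regular spread and~$m$ is even.
\end{itemize}
\end{theo}

\begin{proof}
The implication (ii)$\Rightarrow$(i) is part of Lemma~\ref{L-Block}.
We will use the Pl\"ucker relation $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$.

(i)$\Rightarrow$(iii). Let~$\cC$ represent~$\cM_\cS$.
Take one $1$-space from each member of~$\cS$, together with all $1$-spaces that lie in no member.
Any two of them span a basis, so the corresponding $m$-dimensional subcodes $\cC_{\spn u}$ meet trivially.
Since $\dim\cC=2m$, this gives
\[
   q^3+q^2+q+1-q|\cS|\leq q^m+1 .
\]
Hence $m\geq4$ if $|\cS|\leq2$, and $m\geq3$ if~$\cS$ is a regulus.

Now let $|\cS|\geq3$.
After a change of basis,~$\cS$ contains $\spn{e_1,e_2}$, $\spn{e_3,e_4}$ and $\spn{e_1+e_3,e_2+e_4}$.
As $\spn{e_1,e_3}$ is a basis, row operations turn the first and third block column of a generator matrix~$G$ with~$2m$ rows into the identity.
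The first two of our lines show that the other block columns are $\binom A0$ and $\binom0{A'}$, and the third line forces $A=A'$.
Thus
\begin{equation}\label{e-Normal}
   G=\begin{pmatrix}I&A&0&0\\0&0&I&A\end{pmatrix},\quad A\in\F^{m\times m}.
\end{equation}
Since there are no loops,~$A$ has no eigenvalue in~$\F$.
Let~$L$ be a line with basis matrix~$Y$.
The four blocks of~$GY$ commute, and one block in the first column is invertible. Hence
\[
   \rk(GY)=m+\rk f_L(A),\quad\text{where } f_L(z)=p_{13}+(p_{14}+p_{23})z+p_{24}z^2 .
\]
Therefore $\cS=\{L\mid f_L(A)=0\}$.
If the minimal polynomial of~$A$ has degree at least~$3$, then~$\cS$ is defined by $p_{13}=p_{24}=p_{14}+p_{23}=0$.
This is the conic $p_{12}p_{34}=p_{14}^2$, whose $q+1$ points are the lines of the above regulus.
Otherwise the minimal polynomial is an irreducible quadratic, and so~$m$ is even.
If $\omega\in\F_{q^2}$ is a root, then $\cS=\{L\mid f_L(\omega)=0\}$.
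This is the regular spread given by $u\mapsto(u_1+u_2\omega,\,u_3+u_4\omega)$.

(iii)$\Rightarrow$(ii).
A regular spread is represented by its defining isomorphism, followed by the inclusion $\F_{q^2}^2\subseteq\F_{q^m}^2$.
Let $\F_{q^m}=\F(\omega)$.
For $m\geq3$ the regulus is represented by~\eqref{e-Normal} with $1,\omega$ in place of $I,A$.
Let $m\geq4$. For $\cS=\emptyset$ take a Gabidulin code of length~$4$ and dimension~$2$.
The matrices
\[
   \begin{pmatrix}1&\omega&0&\omega^3\\0&0&1&\omega\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&\omega&0&0\\0&0&1&\omega^2\end{pmatrix}
\]
lead to the determinants $p_{13}+(p_{14}+p_{23})\omega+p_{24}\omega^2-p_{34}\omega^3$ and $p_{13}+p_{23}\omega+p_{14}\omega^2+p_{24}\omega^3$.
By the Pl\"ucker relation the first vanishes only for $\spn{e_1,e_2}$, and the second only for $\spn{e_1,e_2}$ and $\spn{e_3,e_4}$.
This settles $|\cS|=1,2$ because partial spreads of either size are unique up to $\mathrm{GL}_4(\F)$.
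\end{proof}

\begin{cor}\label{C-Four}
Let $n\leq4$. For all~$q$ and~$m$, a $q$-matroid~$\cM$ on~$\F^n$ is $\F^{n\times m}$-representable if and only if it is $\F_{q^m}$-representable.
\end{cor}

\begin{proof}
By Proposition~\ref{P-Extreme} we may assume that $n=4$ and that the rank is~$2$.
If~$\cM$ or~$\cM^*$ has a loop, Lemma~\ref{L-Loop} reduces the claim to $n=3$.
Otherwise all $1$-spaces have rank~$1$ and all $3$-spaces have rank~$2$.
By submodularity the non-bases then form a partial spread~$\cS$, and $\cM=\cM_\cS$.
\end{proof}

\section{Matrix Codes Versus Vector Codes}\label{S-Five}
Corollary~\ref{C-Four} does not extend to dimension five.
Our example is based on a theorem of C.~Segre~\cite{Se88}, by which four general lines in projective $4$-space determine a fifth one that meets every plane meeting the given four.
Like the theorem of Pappus, which underlies a multilinear matroid that is not linear~\cite{SiAs98}, it turns out to depend on commutativity.
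In~$\F^5$ consider
\begin{gather*}
  L_1=\spn{e_1,\,e_2},\quad L_2=\spn{e_3,\,e_4},\quad L_3=\spn{e_1+e_3,\,e_5},\quad L_4=\spn{e_2+e_4,\,e_1+e_2+e_5},\\
  L_5=\spn{e_1+e_2+e_3+e_4,\,e_5-e_4}.
\end{gather*}
Over every field these lines are distinct, and $\cS=\{L_1,\ldots,L_4\}$ is a partial spread.

\begin{theo}\label{T-Five}
For every~$q$, the $q$-matroid~$\cM_\cS$ is $\F^{5\times m}$-representable for all $m\geq65$, but it is not $\F_{q^m}$-representable for any~$m$.
\end{theo}

\begin{proof}
1) Let $w_i\in\bigwedge^2\F^5$ be the exterior product of the listed basis of~$L_i$. Expanding gives
\[
   w_5=w_1-w_2+w_3+w_4 .
\]
For $G\in\F_{q^m}^{2\times5}$ the map $u\wedge v\mapsto\det(Gu,Gv)$ is linear.
Thus, if $L_1,\ldots,L_4$ are non-bases, then so is~$L_5$. Hence~$\cM_\cS$ is not vector-representable.

2) Let $c,t$ be $d\times d$ matrices over an extension field of~$\F$ such that~$t$ and $t-1$ are invertible. Set
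\[
   a=(1+c)(t-1)^{-1},\qquad b=ct^{-1},\qquad G=\begin{pmatrix}1&a&0&0&c\\0&0&1&b&c\end{pmatrix}.
\]
Then $at=1+a+c$ and $bt=c$.
It follows that for each of $L_1,\ldots,L_4$ the image of the second basis vector is a right multiple of the image of the first, with factors $a,b,c,t$ respectively.
So these lines have images of rank at most~$d$.

For every line~$L$ fix a basis matrix~$Y_L$.
Multiplying all blocks of~$G$ on the right by $t(t-1)$ makes their entries polynomials of degree at most~$3$ in the entries of~$c$ and~$t$.
Hence
\[
   F_L=\det(GY_L)\,\det\big(t(t-1)\big)^2
\]
is a polynomial of degree at most~$6d$. We claim that $F_L\neq0$ if $L\notin\cS$ and $d\geq2$.

3) First let $d=1$ and let $c,t$ be indeterminates. Then $ac=b+ab+bc$, and
\[
  \det(GY_L)=p_{13}+p_{23}a+(p_{14}+p_{25})b+(p_{24}+p_{25})ab+(p_{15}-p_{35})c+(p_{25}-p_{45})bc .
\]
After multiplication by $t(t-1)$ the elements $1,a,b,ab,c,bc$ become
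\[
   t(t-1),\quad(1+c)t,\quad c(t-1),\quad c(1+c),\quad ct(t-1),\quad c^2(t-1),
\]
which are linearly independent over~$\F$.
So the determinant vanishes only if
\[
  p_{13}=p_{23}=0,\qquad p_{15}=p_{35}=:y,\qquad p_{25}=p_{45}=-p_{14}=-p_{24}=:z .
\]
The five Pl\"ucker relations then read
\[
   p_{12}p_{34}=p_{12}y=y(p_{34}+z)=z(p_{12}+z-y)=z(p_{34}+y)=0 .
\]
If $z=0$, exactly one of $p_{12},p_{34},y$ is nonzero, and~$L$ is $L_1$, $L_2$ or~$L_3$.
If $z=1$, then $y=p_{12}+1=-p_{34}$ and $p_{12}\in\{-1,0\}$, and~$L$ is~$L_4$ or~$L_5$.
Substituting scalar matrices for~$c$ and~$t$, we obtain the claim for all $L\notin\{L_1,\ldots,L_5\}$.

4) For~$L_5$ suppose that $r=t+c$ is invertible. Then
\[
   GY_{L_5}=\begin{pmatrix}1+a&c\\1+b&c-b\end{pmatrix}=\begin{pmatrix}r(t-1)^{-1}&c\\rt^{-1}&c(1-t^{-1})\end{pmatrix}.
\]
The Schur complement of the upper left block is
\[
   c(1-t^{-1})-r(1-t^{-1})r^{-1}c=1-rt^{-1}r^{-1}t=rt^{-1}r^{-1}(ct-tc)r^{-1}.
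\]
For $d\geq2$ the polynomial $\det(ct-tc)$ is nonzero, as one sees by taking~$t$ diagonal with distinct entries and~$c$ the permutation matrix of a $d$-cycle.
Over the algebraic closure we can therefore make $t$, $t-1$, $r$ and $ct-tc$ invertible simultaneously. Thus $F_{L_5}\neq0$.

5) Let $d\in\{2,3\}$. The nonzero polynomial $\det(t(t-1))\prod_{L\notin\cS}F_L$ has degree at most $6+72q^6<q^{13}$.
For every $s\geq13$ it therefore has a non-root $(c,t)$ over~$\F_{q^s}$.
For the resulting~$G$, all lines outside~$\cS$ have images of rank~$2d$.
Every nonzero vector lies in such a line, and every subspace of dimension at least~$3$ contains one.
Together with~2) this shows that $\rk(GY)=d\rho(\colsp Y)$ for all~$Y$, where~$\rho$ is the rank function of~$\cM_\cS$.
By Lemma~\ref{L-Block},~$\cM_\cS$ is $\F^{5\times m}$-representable for $m=2s$ and $m=3s$.
It remains to note that every odd $m\geq65$ equals $39+2s$ with $s\geq13$.
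\end{proof}

\begin{cor}
For every~$q$, there is a matrix-representable $q$-matroid of rank~$k$ on~$\F^n$ that is not vector-representable if and only if $n\geq5$ and $2\leq k\leq n-2$.
\end{cor}

\begin{proof}
The conditions are necessary by Proposition~\ref{P-Extreme} and Corollary~\ref{C-Four}.
Adding loops to~$\cM_\cS$ gives examples with $k=2$ for all $n\geq5$.
Their duals are examples with $n=k+2$ for all $k\geq3$, and adding loops to these covers the remaining cases.
\end{proof}

We close by showing that such examples predominate.
The construction encodes a group word in a cycle of a gain graph.
This device goes back to Dowling~\cite{Do73} and is used for multilinear matroids in~\cite{KuYa22}.

\begin{theo}\label{T-Many}
For all~$q$ and $n\geq8$ there are at least $2^{2^{\lfloor n/8\rfloor}}$ matrix-representable $q$-matroids on~$\F^n$.
Consequently, for fixed~$q$ and $n\to\infty$, almost all matrix-representable $q$-matroids are not vector-representable.
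\end{theo}

\begin{proof}
The zero-pattern bound in \cite[Sec.~4]{DeKu24} shows that there are at most $q^{O(n^4)}$ vector-representable $q$-matroids on~$\F^n$, so it suffices to prove the first statement.
By adding loops we may assume $n=8h$.
Let $r=2^h$ and $J\subseteq\mathbb Z/r\mathbb Z$.
We construct a $q$-matroid from which~$J$ can be recovered.

Let $\zeta\in\F_{q^2}$ have multiplicative order $o=q^2-1$.
Let~$Q$ be the $\F_{q^2}$-algebra with generators $a_i,b_j$ for $i,j\in\mathbb Z/r\mathbb Z$, in which the~$a_i$ commute with each other, the~$b_j$ commute with each other, and
\[
   a_ib_j=\begin{cases}b_ja_i,&\text{if }i-j\in J,\\ \zeta b_ja_i,&\text{otherwise}.\end{cases}
\]
This is an iterated skew polynomial ring and thus a domain.
Increasing all indices by~$1$ defines an automorphism~$\sigma$ of order~$r$, and the skew polynomial ring $Q[t;\sigma]$, where $tx=\sigma(x)t$, is again a domain.
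It is a finite module over the commutative subring $\Gamma=\F_{q^2}[a_i^o,b_j^o,t^r]$.
In turn,~$\Gamma$ is finite over its ring of invariants~$\Gamma^\sigma$, which is central in $Q[t;\sigma]$.
Inverting the nonzero elements of~$\Gamma^\sigma$, we obtain a finite-dimensional algebra~$\Delta$ without zero divisors over a field $K\supseteq\F$.
Hence~$\Delta$ is a division algebra.

For $0\leq i<r$ the element
\[
   w_i=t^ia_0t^{-i}\,b_0\,t^ia_0^{-1}t^{-i}\,b_0^{-1}=a_ib_0a_i^{-1}b_0^{-1}
\]
equals~$1$ if and only if $i\in J$.
Expand each of the four powers $t^{\pm i}$ into~$h$ factors according to the binary digits of~$i$, and absorb $a_0^{\pm1}$ and $b_0^{\pm1}$ into adjacent factors.
This gives elements $g_{j,0},g_{j,1}\in\Delta\setminus\{0\}$, independent of~$i$, such that
\[
   w_i=g_{1,\epsilon_1}g_{2,\epsilon_2}\cdots g_{4h,\epsilon_{4h}},
\]
where each~$\epsilon_j$ is the binary digit of~$i$ in a position that depends only on~$j$.

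Let $G\in\Delta^{4h\times8h}$ have the columns $e_j-e_{j-1}g_{j,\epsilon}$ for $1\leq j\leq4h$ and $\epsilon\in\{0,1\}$, where $e_1,\ldots,e_{4h}$ is the standard basis of $\Delta^{4h}$ and $e_0=e_{4h}$.
The $4h$ columns with indices $(j,\epsilon_j)$ are right linearly dependent if and only if the cyclic system $\lambda_{j-1}=g_{j,\epsilon_j}\lambda_j$ has a nonzero solution, that is, if and only if $w_i=1$.

The left regular representation embeds~$\Delta$ in $K^{d\times d}$, where $d=\dim_K\Delta$, and multiplies ranks by~$d$.
By Lemma~\ref{L-Block}, $\rho(\colsp Y)=\rk_\Delta(GY)$ defines a matrix-representable $q$-matroid on~$\F^{8h}$.
The coordinate subspace with indices $(j,\epsilon_j)$ does not depend on~$J$, and it has rank less than~$4h$ exactly when $i\in J$.
Thus the~$2^r$ choices of~$J$ lead to distinct $q$-matroids.
\end{proof}

\section*{Further Questions}
\begin{enumerate}
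\item Theorems~\ref{T-Main} and~\ref{T-Many} do not determine the growth of the number $R_q(n)$ of matrix-representable $q$-matroids on~$\F_q^n$.
For fixed~$q$ they place $\log\log R_q(n)$ between a linear and a quadratic function of~$n$. What is its true order?
In rank~$2$ we do not know whether shattered sets of exponential size exist.
\item We have made no attempt to optimize the number~$65$ in Theorem~\ref{T-Five}.
What is the smallest~$m$ for which some $\F^{n\times m}$-representable $q$-matroid is not $\F_{q^m}$-representable?
\item The proof of Proposition~\ref{P-RankTwo} uses the linearity of the code.
Does Theorem~\ref{T-Main} hold for the almost affine codes of~\cite{BoDi26}?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AlDe26} G.~N. Alfarano and S.~Degen. Representability of $q$-matroids via rank-metric codes. arXiv:2605.15780, 2026.
\bibitem{BoDi26} M.~Bonini and J.~V. Dinesen. Almost affine vector rank-metric codes. arXiv:2605.28072, 2026.
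\bibitem{CeJu21} M.~Ceria and R.~Jurrius. The direct sum of $q$-matroids. arXiv:2109.13637, 2021.
\bibitem{DeKu24} S.~Degen and L.~K\"uhne. Most $q$-matroids are not representable. arXiv:2408.06795, 2024.
\bibitem{Do73} T.~A. Dowling. A class of geometric lattices based on finite groups. \emph{J. Combin. Theory Ser.~B}, 14:61--86, 1973.
\bibitem{ElGi17} J.~S. Ellenberg and D.~Gijswijt. On large subsets of $\F_q^n$ with no three-term arithmetic progression. \emph{Ann. of Math.}, 185:339--343, 2017.
\bibitem{GLJ22} H.~Gluesing-Luerssen and B.~Jany. $q$-Polymatroids and their relation to rank-metric codes. \emph{J. Algebraic Combin.}, 56:725--753, 2022.
\bibitem{GJLR20} E.~Gorla, R.~Jurrius, H.~H. L\'opez, and A.~Ravagnani. Rank-metric codes and $q$-polymatroids. \emph{J. Algebraic Combin.}, 52:1--19, 2020.
\bibitem{Ho55} A.~Horn. A characterization of unions of linearly independent sets. \emph{J. London Math. Soc.}, 30:494--496, 1955.
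\bibitem{JJP26} B.~Jany, R.~Jurrius, and R.~Pendavingh. Counting $q$-matroids. arXiv:2606.20348, 2026.
\bibitem{Ja69} A.~V. Jategaonkar. Ore domains and free algebras. \emph{Bull. London Math. Soc.}, 1:45--46, 1969.
\bibitem{JuPe18} R.~Jurrius and R.~Pellikaan. Defining the $q$-analogue of a matroid. \emph{Electron. J. Combin.}, 25:P3.2, 2018.
\bibitem{KuYa22} L.~K\"uhne and G.~Yashfe. Representability of matroids by $c$-arrangements is undecidable. \emph{Israel J. Math.}, 252:95--147, 2022.
\bibitem{Ne18} P.~Nelson. Almost all matroids are nonrepresentable. \emph{Bull. London Math. Soc.}, 50:245--248, 2018.
\bibitem{QSWZZ26} Y.~Qiu, V.~Smaldore, Z.~Wang, C.~Zanella, and F.~Zullo. Construction of regular fat linear sets and non-representable $q$-matroids. arXiv:2610.17055, 2026.
\bibitem{Sa72} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser.~A}, 13:145--147, 1972.
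\bibitem{Se88} C.~Segre. Alcune considerazioni elementari sull'incidenza di rette e piani nello spazio a quattro dimensioni. \emph{Rend. Circ. Mat. Palermo}, 2:45--52, 1888.
\bibitem{Sh72} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.}, 41:247--261, 1972.
\bibitem{SiAs98} J.~Simonis and A.~Ashikhmin. Almost affine codes. \emph{Des. Codes Cryptogr.}, 14:179--197, 1998.
\end{thebibliography}
\end{document}
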